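\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\K{\mathbb K}\def\L{\mathbb L}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\N{\mathbb N}\def\F{\mathbb F}\def\G{\mathcal G}
\def\T{\mathsf T}\def\U{\mathsf U}\def\PP{\mathsf P}
\def\eps{\varepsilon}\def\softO{\tilde O}
\def\rem{\mathbin{\mathrm{rem}}}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\ord}{ord}
\title{Normal forms and Newton iteration for Gr\"obner bases\\ in any number of variables}
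\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a Gr\"obner basis, for any monomial order, of an arbitrary zero-dimensional ideal of degree $\delta$ in a fixed number $n$ of variables, over a perfect field. We show that after precomputation, a product modulo this basis takes $O(r\delta^{1+\eps})$ operations, where $r$ is the number of corners of the staircase. The proof rests on a shape lemma that allows multiplicities: the quotient algebra is a subquotient of a univariate algebra of dimension at most $(n+1)!\,\delta$. We deduce a $p$-adic Newton iteration for the Gr\"obner bases of square systems with arbitrary multiplicities.
\end{abstract}

\noindent\textbf{Keywords:} \textit{Gr\"obner bases, normal forms, primary components, $p$-adic lifting}

\section{Introduction}

A Gr\"obner basis makes it possible to compute in the quotient by a zero-dimensional ideal, and it retains the local structure at multiple solutions. When the ideal is radical and in general position, the shape lemma reduces these computations to fast univariate arithmetic. For arbitrary ideals, even one multiplication has remained expensive.

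This cost governs the Newton iteration that Schost and St-Pierre~\cite{SS} designed for lexicographic bases in two variables. They ask whether more variables can be handled, and they identify reduction modulo the basis as the algorithmic obstacle. This paper treats reduction in any fixed number of variables and for every monomial order, and then applies it to lifting.

\paragraph{Our problem and our main results}
Let $\K$ be a perfect field and $x=(x_1,\dots,x_n)$. Let $I\subset\K[x]$ be a zero-dimensional ideal, with reduced Gr\"obner basis $\G$ for some monomial order, and let $s=|\G|$. The exponents of the standard monomials form a finite \emph{initial segment} $\T\subset\N^n$, that is, a set closed downward for the componentwise order. We write $\delta=|\T|$. The maximal elements of $\T$ are its \emph{corners}, and $r$ is their number. For $\U\subset\N^n$, $\K[x]_\U$ is the space of polynomials supported on $\U$.

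\begin{example}\label{ex:hook}
Take $f,g$ monic of degree $m\ge2$ with $f(0)\ne0$, take $a$ of degree less than $m$, and set
\[I=\langle f(x_1),\,x_2-a(x_1)\rangle\cap\langle x_1,\,g(x_2)\rangle .\]
For the lexicographic order with $x_2\succ x_1$, the initial terms are $x_2^m,x_1x_2,x_1^{m+1}$, so $\delta=2m$ and $r=2$. A product of two elements of $\K[x]_\T$ can have $\Theta(\delta^2)$ terms before reduction, so a fast algorithm must never write it down. Moreover, the remainder of $x_1h(x_2)$ is $x_1\,(h(a)\rem f)$. Thus one product modulo $\G$ contains a modular composition.
\end{example}

\begin{theorem}\label{thm:main}
Fix $n$ and $\eps>0$. For every $\G$ as above, there are straight-line programs over $\K$ that compute
\begin{itemize}
\item $ab\rem\G$, given $a,b\in\K[x]_\T$, in $O(r\delta^{1+\eps})$ operations;
\item $f\rem\G$, given $f\in\K[x]_\U$, in $O(|\U|^{1+\eps}+r\delta^{1+\eps})$ operations, where $\U$ is any prescribed finite initial segment.
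\end{itemize}
The implied constants depend only on $n$ and $\eps$. If $\K$ is finite or has characteristic zero, the programs can be built from $\G$ and $\U$ by a polynomial precomputation.
\end{theorem}

\begin{remark}
Written densely, $\G$ has about $s\delta$ coefficients. We always have $r=O(s^{\lfloor n/2\rfloor})$ \cite[Chapter~6]{MS}, so for $n\le3$ the cost of a product is almost linear in this size. The same holds for all $n$ when the initial ideal is strongly stable, as happens in generic coordinates in characteristic zero. Indeed, $x_nx^c$ is then a minimal generator for every corner $c$, so $r\le s$.

We also have $r=O(\delta^{1-1/n})$. At most $\delta/L$ corners satisfy $c_i\ge L$, because the segments below them in direction $i$ are disjoint, and $O(L^{n-1})$ corners lie in $[0,L)^n$; now take $L=\delta^{1/n}$. Hence every product takes $O(\delta^{2-1/n+\eps})$ operations.

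For $n\ge3$, the factor $r$ cannot be removed altogether. For ideals between $\langle x\rangle^{k+1}$ and $\langle x\rangle^k$, reduction in degree $k$ can involve an arbitrary matrix with $\Theta(k^{2n-2})$ entries. Over an infinite field, counting the constants in a program gives the lower bound $\Omega(\delta^{2-2/n})$.
\end{remark}

The main ingredient is the following structure theorem. An algebra $\K[x]/I$ is usually not generated by one element, whatever the coordinates. It is nevertheless always a quotient of a subalgebra of a small univariate algebra.

\begin{theorem}\label{thm:shape}
Suppose that the perfect field $\K$ is infinite, or has more elements than a certain polynomial in $\delta$ depending on $n$. There exist $P,v_1,\dots,v_n\in\K[t]$, with $P\neq0$ and $\deg P\le(n+1)!\,\delta$, such that for all $f\in\K[x]$,
\[f(v_1,\dots,v_n)\equiv0 \bmod P\quad\Longrightarrow\quad f\in I .\]
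In particular, the bilinear complexity of $\K[x]/I$ is less than $2(n+1)!\,\delta$.
\end{theorem}

In $p$-adic lifting, the precomputation only has to be done once, modulo $p$. This gives our last result.

\begin{theorem}\label{thm:lift}
Fix $n$ and $\eps>0$. Let $f_1,\dots,f_n\in\Z[x]$ have degree at most $d$, and let $I\subset\Q[x]$ be the intersection of some isolated zero-dimensional primary components of $\langle f_1,\dots,f_n\rangle$. Let $\G,\delta,r,s$ be as above. Choose $\zeta\in\Z^n$ outside a certain hypersurface of degree at most $n\delta$.

Then the following holds for all but finitely many primes $p$. Given $\G\bmod p$, and the $f_i$ and $\zeta$ modulo $p^K$, where $K$ is a power of two, one can compute $\G\bmod p^K$ in
\[O\big((d^n+rs\delta)^{1+\eps}\,(K\log p)^{1+\eps}\big)\]
bit operations. This follows a Las Vegas precomputation whose cost is polynomial in $d$, $\delta$ and $\log p$, and independent of $K$.
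\end{theorem}

Up to the factor $r$, this is almost linear in the size of the dense input and output. For $n=2$, the cost per digit is essentially $d^2+s^2\delta$. The corresponding term in~\cite[Theorem~1]{SS2}, which also allows more than two equations, is $d^2\delta+d\delta^2+s^2\delta^2$.

\paragraph{Reduction modulo a Gr\"obner basis}
For general ideals one can compute multiplication matrices~\cite{FGLM} and use dense linear algebra, at a cost at least quadratic in $\delta$ per product. Van der Hoeven's division~\cite{H} is softly linear in the size of the identity $f=\sum q_ig_i+(f\rem\G)$, which is also quadratic in Example~\ref{ex:hook}. So is the bound of~\cite{SS}, which involves the area of the rectangle enclosing $\T$.

Softly linear bounds are known for special families. These include triangular sets~\cite{LMMS} and, with precomputation, sufficiently regular bivariate bases~\cite{HLa} and generic modular composition~\cite{NRS}. Multipoint evaluation with precomputation is softly linear by work of van der Hoeven and Lecerf~\cite{HL21,HL23}. For monomial ideals, Schost~\cite{Sch} bounded the bilinear complexity by $\delta$ times the regularity. We know of no earlier subquadratic bound for multiplication modulo arbitrary ideals in $n$ variables, even with unlimited precomputation.

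\paragraph{Lifting algorithms}
Newton iteration is classical for simple solutions; see for instance~\cite{GLS,LMS}. Winkler~\cite{W} and Arnold~\cite{A} lift general Gr\"obner bases one digit at a time. Hauenstein, Mourrain and Szanto~\cite{HMS} obtain quadratic convergence to the local structure at a multiple root. Schost and St-Pierre~\cite{SS,SS2} combine their idea with a parametrization of Gr\"obner cells that is specific to two variables. We need no such parametrization.

\paragraph{Our contribution}
Lech's inequality places $\K[x]/I$ under a complete intersection of comparable degree. We perturb this complete intersection, in the spirit of~\cite{Can}, and show that the discriminant of the resulting curve vanishes to order $O(\delta)$ only. Truncating the branches of the curve gives Theorem~\ref{thm:shape}.

Products are then computed in one variable, and the difficulty is to return to the standard monomials. This amounts to a triangular system whose blocks are multivariate Hankel matrices, a structure studied in~\cite{MP}. We show that these blocks extend to larger Hankel matrices of small average rank. A second use of Theorem~\ref{thm:shape} then lets us apply each of them quickly.

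\paragraph{Leitfaden}
Section~\ref{sec:model} proves Theorem~\ref{thm:shape}. Section~\ref{sec:hankel} deals with evaluation and Hankel matrices. Section~\ref{sec:red} proves Theorem~\ref{thm:main}, and Section~\ref{sec:newton} proves Theorem~\ref{thm:lift}.

\paragraph{Computational model}
Programs use additions, multiplications and constants from $\K$. The \emph{cost} of a matrix is the least length of a linear program that applies it to a vector. Transposition changes the cost by at most a constant factor, plus a term linear in the dimensions~\cite[Theorem~13.20]{BCS}. We use fast polynomial arithmetic freely~\cite{GG}. The notation $\softO$ hides logarithmic factors, and implied constants may depend on $\eps$ and on the number of variables.

A \emph{polynomial precomputation} is a Las Vegas algorithm that uses an expected polynomial number of operations in $\K$, univariate factorizations over $\K$ and bit operations. Its exponent depends on $n$ and $\eps$, and is large: our results are asymptotic.

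We will choose constants outside hypersurfaces whose degrees are polynomial in the size of the problem. We call $\K$ \emph{large} if it has enough elements for such random choices to succeed with probability at least $1/2$. A finite field becomes large after an extension of logarithmic degree, which does not affect Theorem~\ref{thm:main}. \emph{Until the end of Section~\ref{sec:red}, $\K$ is perfect and large.}

\section{Univariate models}\label{sec:model}

In this section, we represent $\K[x]/I$ by truncated power series.

\begin{definition}
A \emph{model} of $I$ is a $\K$-algebra homomorphism $\ev:\K[x]\to B$ with $\ker(\ev)\subset I$, where
\begin{equation}\label{eq:B}
B=\prod_i\K[z,t]/\langle\pi_i(z),\,t^{m_i}\rangle
\end{equation}
is a finite product and the $\pi_i$ are monic and separable. Its \emph{size} is $\dim_\K B$.
\end{definition}

Given a model, every linear form on $\K[x]$ that vanishes on $I$ can be written $\ell\circ\ev$, for a linear form $\ell$ on $B$.

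\begin{example}
For $I=\langle x_1,x_2\rangle^k$, restrict polynomials to $k$ distinct lines through the origin and truncate at order $k$. This is a model of size $k^2<2\delta$.
\end{example}

\subsection{Prerequisites}

We use three classical facts. Here $\L$ is a field and $e(\cdot)$ is the Hilbert--Samuel multiplicity.
\begin{itemize}
\item[(F1)] A proper ideal $\mathfrak a$ of finite colength in $\L[[x]]$ satisfies $e(\mathfrak a)\le n!\dim_\L\L[[x]]/\mathfrak a$ (Lech~\cite{Lech}).
\item[(F2)] Let $\mathfrak q$ be a proper ideal of finite colength in a Cohen--Macaulay local $\L$-algebra of dimension $n$ with residue field $\L$. Any $n$ elements of $\mathfrak q$ generate an ideal of colength at least $e(\mathfrak q)$. If $\L$ is infinite, equality holds for $n$ general linear combinations of generators of $\mathfrak q$ \cite[\S14, \S17]{Mat}.
\item[(F3)] Let $\Lambda$ be a complete Noetherian local ring, and suppose that $Q=\Lambda[[x]]/\langle\Phi_1,\dots,\Phi_n\rangle$ is finite and free over $\Lambda$. Then $\mathrm{Hom}_\Lambda(Q,\Lambda)$ is a free $Q$-module of rank one. It has a generator $\Res$ such that $\Tr(h)=\Res(Jh)$, where $J=\det(\partial\Phi_i/\partial x_j)$ (Tate~\cite{MR}, Scheja and Storch~\cite{SchSt}).
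\end{itemize}

\subsection{A deformation with small discriminant}

Let $f_1,\dots,f_n\in\L[[x]]$ generate a proper ideal of finite colength $e$. For $\zeta\in\L^n$ and a new variable $w$, define
\begin{equation}\label{eq:Phi}
\Phi_i=f_i-w(x_i+\zeta_i),\qquad Q=\L[[x,w]]/\langle\Phi_1,\dots,\Phi_n\rangle,\qquad J=\det(\partial\Phi_i/\partial x_j).
\end{equation}
The determinant $J$ does not depend on $\zeta$. Up to sign, it is a monic polynomial of degree $n$ in $w$.

\begin{lemma}\label{lem:disc}
The algebra $Q$ is free of rank $e$ over $\L[[w]]$. For $\zeta$ outside a hypersurface of degree at most $ne$, the norm of $J$ from $Q$ to $\L[[w]]$ has order $\nu\le ne$.
\end{lemma}
\begin{proof}
Put $u_i=f_i-wx_i$. Then $(u,w)$ is a system of parameters of colength $e$, so $\L[[x,w]]$ is free of rank $e$ over $\L[[u,w]]$. The algebra $Q$ is obtained by the specialization $u=\zeta w$, which proves the first claim.

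Let $\Delta(u,w)\ne0$ be the norm of $J$ in $\L[[u,w]]$. Then
\[\dim_\L Q/JQ=\nu=\ord\Delta(\zeta w,w)\ge\ord\Delta .\]
Equality holds unless the lowest homogeneous part of $\Delta$ vanishes at $(\zeta,1)$. It is therefore enough to show that $\ord\Delta\le ne$. For this, we may assume that $\L$ is infinite and that $J$ is not a unit.

The ring $M=\L[[x,w]]/\langle J\rangle$ is Cohen--Macaulay of dimension $n$. Since $\pm J$ is monic of degree $n$ in $w$, the ideal $\langle f_1,\dots,f_n\rangle M$ has colength at most $ne$. The $f_i$ belong to $\mathfrak q=\langle u,w\rangle M$, so (F2) gives $e(\mathfrak q)\le ne$. After row operations, $n$ general linear combinations of $u_1,\dots,u_n,w$ have the form $u_i-\zeta_iw$. For such a $\zeta$, (F2) gives $\dim_\L Q/JQ=e(\mathfrak q)$. Hence $\ord\Delta\le ne$.
\end{proof}

\subsection{The structure theorem}

\begin{proposition}\label{prop:model}
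The ideal $I$ has a model of size at most $(n+1)!\,\delta$.
\end{proposition}
\begin{proof}
Consider a maximal ideal containing $I$, with residue field $\L$. Since $\L/\K$ is separable, a translation identifies the completion of $\K[x]$ at this ideal with $\L[[x]]$. Let $\mathfrak a$ be the ideal generated by $I$ there, and $\delta'$ its colength over $\L$. The algebra $\K[x]/I$ is the product of the algebras $\L[[x]]/\mathfrak a$. So it suffices to map $\L[[x]]$, with kernel in $\mathfrak a$, to an algebra of the form~\eqref{eq:B} whose dimension over $\L$ is at most $(n+1)!\,\delta'$.

Put $e_0=n!\,\delta'$, and let $f_1,\dots,f_n$ be linear combinations of generators of $\mathfrak a$. Consider the condition
\[\dim_\L\L[[x]]/(\langle f_1,\dots,f_n\rangle+\langle x\rangle^{e_0+1})\le e_0 .\]
It bounds from below the rank of a matrix of polynomial size, whose entries are linear in the coefficients of the combinations. By (F1) and (F2), it holds for general coefficients over the algebraic closure. Since $\L$ is large, it also holds for suitable coefficients in $\L$. By Nakayama's lemma, $\langle f_1,\dots,f_n\rangle$ then has colength $e\le e_0$.

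Choose $\zeta$ as in Lemma~\ref{lem:disc}. Then $J$ is invertible in $Q[1/w]$, so by (F3) this algebra is \'etale over $\L((w))$. Let $\tilde Q\supset Q$ be the integral closure of $\L[[w]]$ in it. This is a free $\L[[w]]$-module of rank $e$. Since $\L$ is perfect, it is also a product of rings $\L_i[[t]]$, with $\L_i/\L$ finite.

We claim that $J\tilde Q\subset Q$. For $h\in\tilde Q$, the form $g\mapsto\Tr(hg)$ maps $Q$ to $\L[[w]]$. By (F3) it equals $g\mapsto\Res(h'g)$ for some $h'\in Q$, and necessarily $h'=Jh$. This proves the claim.

Now set $B=\tilde Q/wJ\tilde Q$. It has the form~\eqref{eq:B}. Its dimension over $\L$ is the order of the norm of $wJ$, namely $e+\nu\le(n+1)e\le(n+1)!\,\delta'$. If $h\in\L[[x]]$ maps to zero in $B$, its image in $Q$ lies in $wJ\tilde Q\subset wQ$. Hence $h\in\langle f_1,\dots,f_n\rangle\subset\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
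Take the model of Proposition~\ref{prop:model}. Over $\overline\K$, the algebra $B$ is a product of algebras $\overline\K[t]/\langle t^m\rangle$, so it is generated by one element. The non-generators are the zeros of a determinant of degree at most $(\dim B)^2$. Thus $B\simeq\K[t]/\langle P\rangle$ over $\K$, and we take $v_i=\ev(x_i)$.

Some linear map $B\to\K[x]/I$ sends $\ev(f)$ to $f\bmod I$ for all $f$. A product modulo $I$ therefore reduces, through linear maps, to one product modulo $P$. The latter has bilinear complexity at most $2\deg P-1$.
\end{proof}

\section{Structured linear maps}\label{sec:hankel}

We first show that the map to a model is cheap. We then deduce that a multivariate Hankel matrix is cheap whenever it extends to a larger one of small rank.

\subsection{Evaluation}

The next lemma is a weak form of results of van der Hoeven and Lecerf~\cite{HL21,HL23}. We include a short proof.

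\begin{lemma}\label{lem:points}
Fix $M$. Evaluating polynomials of total degree at most $D\ge1$ at $\rho$ prescribed points of $\K^M$ has cost $\softO(D^2(\rho+D^M))$.
\end{lemma}
\begin{proof}
Let $k_0$ be the least power of two with $k_0\ge D^M$. Pad the list of points, cut it into blocks of size $k_0$, and halve these recursively. Put $D_k=\lfloor Mk^{1/M}\rfloor$, so that there are at least $k$ monomials of degree at most $D_k$. Call the list \emph{regular} if, on each block of each size $k$, all values can be interpolated in degree at most $D_k$.

Suppose the list is regular, and consider a block of size $k$. On it, each $x_j^{D_k+1}$ agrees with a polynomial $\tau_j$ of degree at most $D_k$. If $f$ has degree $E>MD_k$, its top homogeneous part can be written $\sum q_jx_j^{D_k+1}$. Replacing this part by $\sum q_j\tau_j$ lowers the degree and preserves the values on the block, at cost $\softO(E^M)$.

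We lower the degree to $MD_k$ in this way, then continue with both halves of the block. A polynomial arriving at a block of size $k$ has degree $O(k^{1/M})$, and at most $D$. So this block costs $\softO(Dk)$, and the total is $\softO(D(\rho+D^M))$.

For arbitrary points $\xi_i$, choose directions $\xi_i'$ such that the list $(\xi_i+\theta\xi_i')_i$ is regular for $D+1$ distinct nonzero values of $\theta$. This only requires avoiding a hypersurface of polynomial degree. Evaluate at these lists, and interpolate at $\theta=0$.
\end{proof}

The reduction in the following proof is that of Kedlaya and Umans~\cite{KU}.

\begin{lemma}\label{lem:eval}
Fix $M$ and $\eps>0$. Let $B$ be as in~\eqref{eq:B}, of dimension $\rho$, let $v\in B^M$, and let $\U\subset\N^M$ be a finite initial segment. On polynomials supported on $\U$, the map $f\mapsto f(v)$ has cost $O((|\U|+\rho)^{1+\eps})$.
\end{lemma}
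\begin{proof}
Put $Z=|\U|+\rho$. Every $\alpha\in\U$ satisfies $\prod(\alpha_i+1)\le Z$. Rounding to powers of two, we cover $\U$ by $O(\log^MZ)$ boxes $\prod[0,b_i)$ with $\prod b_i\le2^MZ$. It suffices to treat one such box.

Let $q=\lceil Z^\theta\rceil$, for a small constant $\theta>0$. Write the exponents in base $q$, and introduce a variable for each $v_i^{q^l}$ with $q^l<b_i$. The number $M'$ of new variables is bounded in terms of $M$ and $\theta$, and $q^{M'}\le(2q)^MZ$. We are left with a polynomial of partial degrees less than $q$, and thus of total degree at most some $D=O(q)$.

In the $i$th factor of $B$, lift the arguments to $\K[z,t]$. The exact composition has degree less than $D\deg\pi_i$ in $z$ and less than $Dm_i$ in $t$. We obtain it by evaluation and interpolation on a grid, and then reduce it. Over all factors, this needs the values of our polynomial at $D^2\rho$ points. By Lemma~\ref{lem:points}, the total cost is $\softO(q^{M+4}Z)$, which suffices for $\theta$ small enough.
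\end{proof}

\subsection{Hankel matrices}

For a linear form $\ell$ on $B$, the map $b\mapsto\ell(b\,\cdot)$ from $B$ to its dual has cost $\softO(\dim B)$. Indeed, on each factor its matrix is $(\ell(z^{i+i'}t^{j+j'}))$, which is applied by one bivariate multiplication.

\begin{corollary}\label{cor:moment}
Fix $M$ and $\eps>0$. Let $\psi$ be a linear form on $\K[u_1,\dots,u_M]$ that vanishes on an ideal of codimension at most $\rho$. For finite initial segments $\mathsf X,\mathsf Y$, the matrix $(\psi(u^{a+b}))_{a\in\mathsf X,\,b\in\mathsf Y}$ has cost $O((|\mathsf X|+|\mathsf Y|+\rho)^{1+\eps})$.
\end{corollary}
\begin{proof}
Write $\psi=\ell\circ\ev$, for a model of size $O(\rho)$ given by Proposition~\ref{prop:model}. The matrix is the composition of evaluation on $\mathsf Y$, the map $b\mapsto\ell(b\,\cdot)$, and the transpose of evaluation on $\mathsf X$.
\end{proof}

We need a version in which the rank is only known on a finite set. A \emph{progression} is a set
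\[\PP=\Big\{\sum_{j=1}^nk_jp_j:\ k_j\in\Z,\ |k_j|\le N_j\Big\},\]
where $p_1,\dots,p_n$ is a basis of $\Z^n$ and $N_j\in\N$.

\begin{proposition}\label{prop:hankel}
Fix $n$ and $\eps>0$. For each $Z\ge2$, there is a positive integer $C=O(Z^\eps)$ with the following property. Let $\PP,\PP'$ be progressions of cardinal at most $Z$, and let $\Sigma$ be the $C$-fold Minkowski sum of $\PP+\PP'$. Let $\varphi:\Sigma+\Sigma\to\K$ be such that $(\varphi(p+p'))_{p,p'\in\Sigma}$ has rank at most $\rho\le Z$. Then $(\varphi(p+p'))_{p\in\PP,\,p'\in\PP'}$ has cost $O(Z^\eps(|\PP|+|\PP'|+\rho))$.
\end{proposition}
\begin{proof}
Set $\theta=\eps/(n+1)$, $q=\lceil Z^\theta\rceil$, $D=2n\lceil1/\theta\rceil q$ and $C=2D+1$. Introduce a variable for each vector $q^lp_j$ with $q^l\le2N_j$, and do the same for $\PP'$. This gives variables $u_1,\dots,u_M$, with $M\le2n\lceil1/\theta\rceil$. Let $\sigma:\N^M\to\Z^n$ be the additive map that sends each unit vector to the corresponding vector, and put $p^*=\sum N_jp_j+\sum N_j'p_j'$. For $|a|\le D$, both $\sigma(a)$ and $\sigma(a)-p^*$ lie in $\Sigma$. Define a linear form on $\K[u]$ by
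\[\psi(u^a)=\varphi(\sigma(a)-p^*)\ \text{ if }|a|\le D,\qquad\psi(u^a)=0\ \text{ otherwise}.\]

Fix $k\le D$, and consider the forms $\psi(u^b\,\cdot)$ with $|b|=k$. They all vanish on monomials of degree greater than $D-k$. On the other monomials $u^a$, their values are $\varphi((\sigma(b)-p^*)+\sigma(a))$. By the rank assumption, they span a space of dimension at most $\rho$. For $|b|>D$, the form $\psi(u^b\,\cdot)$ is zero. Therefore the ideal $\{h:\psi(h\,\cdot)=0\}$ has codimension at most $(D+1)\rho$, and $\psi$ vanishes on it.

Now write each $k_j+N_j$ in base $q$. This identifies our matrix with a submatrix of $(\psi(u^{a+b}))_{a\in\mathsf X,\,b\in\mathsf Y}$, where $\mathsf X$ and $\mathsf Y$ are boxes of cardinals at most $q^n|\PP|$ and $q^n|\PP'|$. Corollary~\ref{cor:moment}, applied with a small enough exponent, gives the claimed cost.
\end{proof}

Our progressions will come from the following standard discrete form of John's theorem; compare~\cite[\S3.5]{TV}.

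\begin{lemma}\label{lem:john}
There is an integer $\kappa\ge1$, depending only on $n$, with the following property. If $\Omega\subset\mathbb R^n$ is bounded and defined by $n+1$ inequalities $|l_i(p)|\le1$, with $l_i$ linear, then some progression $\PP$ satisfies $\Omega\cap\Z^n\subset\PP\subset\kappa\Omega$ and $|\PP|\le\kappa|\Omega\cap\Z^n|$.
\end{lemma}
\begin{proof}
Let $\|p\|=\max|l_i(p)|$, and take a basis $p_1,\dots,p_n$ of $\Z^n$ that is reduced~\cite{LLL} for $\sum l_i^2$. Its orthogonality defect is bounded, so $|k_j|\,\|p_j\|\le\kappa_0\|\sum k_ip_i\|$ for all $j$, with $\kappa_0$ depending only on $n$. With $N_j=\lfloor\kappa_0/\|p_j\|\rfloor$, we get $\Omega\cap\Z^n\subset\PP\subset n\kappa_0\Omega$. The progression with bounds $\lfloor1/(n\|p_j\|)\rfloor$ lies in $\Omega$, and its cardinal is at least a constant times $|\PP|$.
\end{proof}

\section{Reduction modulo a Gr\"obner basis}\label{sec:red}

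Fix a model $\ev:\K[x]\to B$ of $I$, of size $O(\delta)$. In this section, we recover $h\rem\G$ from $\ev(h)$.

\subsection{A triangular system}

We first replace the monomial order by weights. Consider the inequalities $\omega\cdot(\alpha-\beta)\ge1$, for all $\alpha\succ\beta$ in $\{0,\dots,\delta\}^n$. They have a solution by Farkas' lemma, because $\succ$ is compatible with addition. The solutions form a polyhedron in the positive orthant. Applying Cramer's rule to a vertex gives an integer solution with entries at most $n!\,\delta^n$.

Write $\wt(\alpha)=\omega\cdot\alpha$. The elements of $\T$ have distinct weights, all in $\delta^{O(1)}$, and reduction by $\G$ never increases weights.

For a corner $c$, let $\lambda_c(h)$ be the coefficient of $x^c$ in $h\rem\G$. Then
\begin{equation}\label{eq:vanish}
\lambda_c(x^c)=1,\qquad\lambda_c(x^\gamma)=0\quad\text{if }\wt(\gamma)<\wt(c).
\end{equation}
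Partition $\T$ into sets $\T_c$ indexed by the corners, so that $\alpha\le c$ componentwise for $\alpha\in\T_c$. Define a square matrix $V$ by
\[V_{\alpha,\beta}=\lambda_c(x^{c-\alpha+\beta})\qquad(\alpha\in\T_c,\ \beta\in\T).\]
By~\eqref{eq:vanish}, $V_{\alpha,\alpha}=1$, and $V_{\alpha,\beta}=0$ when $\wt(\beta)<\wt(\alpha)$. So $V$ is triangular and invertible. Since the $\lambda_c$ vanish on $I$, the coefficient vector of $h\rem\G$ is $V^{-1}y$, where
\begin{equation}\label{eq:y}
y_\alpha=\lambda_c(x^{c-\alpha}h)\qquad(\alpha\in\T_c).
\end{equation}

\subsection{Solving the system}

\begin{proposition}\label{prop:V}
The matrix $V^{-1}$ has cost $O(r\delta^{1+\eps})$.
\end{proposition}

We solve the system by dichotomy on the weights. Given an interval $[2jm,(2j+2)m)$, with $m$ a power of two, we first find the unknowns whose weights lie in its upper half. We subtract their contribution from the equations of the lower half, and then solve those. Intervals containing no weight of $\T$ are skipped. Only $O(\log\delta)$ values of $m$ occur, so the proposition follows from the next lemma.

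\begin{lemma}\label{lem:blocks}
Fix a corner $c$ and an integer $m\ge1$. Let $V_j$ be the block of $V$ with rows $\alpha\in\T_c$ and columns $\beta\in\T$ such that
\[2jm\le\wt(\alpha)<(2j+1)m\le\wt(\beta)<(2j+2)m .\]
The costs of the nonempty blocks $V_j$ add up to $O(\delta^{1+\eps})$.
\end{lemma}
\begin{proof}
Index the rows by $a=c-\alpha$ and the columns by $b=\beta$. Both lie in $\T$, and the entries are $\lambda_c(x^{a+b})$. Put $Z=2^n\kappa\delta$, let $C=O(\delta^\eps)$ be given by Proposition~\ref{prop:hankel}, and set $\eta=1/(9\kappa C)$.

\smallskip\noindent\emph{Cells.}
Partition $\N^n$ into cells $\{a:A_i\le a_i+1<(1+\eta)A_i\text{ for all }i\}$, where each $A_i\ge1$ is a power of $1+\eta$. A cell that meets $\T$ has $\prod A_i\le\delta$, so there are $\softO(\delta^{n\eps})$ such cells. Fix a cell $(A_i)$ for $a$ and a cell $(A_i')$ for $b$. We will show that the blocks, restricted to these cells, have total cost $O(\delta^{1+2\eps})$. Summing over pairs of cells and replacing $\eps$ by a smaller constant then proves the lemma.

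From now on, $j$ runs over the indices of the nonempty restricted blocks. For each of them, we pick a row $a_j$ and a column $b_j$.

\smallskip\noindent\emph{Progressions.}
Let
\[\Omega=\{p\in\mathbb R^n:\ |p_i|\le\eta A_i\text{ for all }i,\ |\wt(p)|\le m\},\]
and define $\Omega'$ in the same way from $(A_i')$. Let $\PP,\PP'$ be the progressions given by Lemma~\ref{lem:john}. The rows of block $j$ lie in $a_j+\PP$, and its columns lie in $b_j+\PP'$.

All the sets $a_j+\Omega$ lie in one box, which has at most $\prod(3\eta A_i+1)\le2^n\delta$ integer points. Their weights lie in intervals of length $3m$ spaced $2m$ apart, so each point belongs to at most two of them. The same holds for the sets $b_j+\Omega'$. Therefore
\begin{equation}\label{eq:sumP}
|\PP|,|\PP'|\le Z,\qquad\sum_j(|\PP|+|\PP'|)\le4Z .
\end{equation}

\smallskip\noindent\emph{Extending the blocks.}
Let $\Sigma\subset\kappa C(\Omega+\Omega')$ be as in Proposition~\ref{prop:hankel}. Every $p\in\Sigma$ satisfies
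\[|\wt(p)|\le2\kappa Cm,\qquad|p_i|\le\frac{A_i+A_i'}9\le\frac{(a_j+b_j)_i+2}9 .\]
Since $p_i$ is an integer, it follows that $|p_i|\le\lfloor(a_j+b_j)_i/3\rfloor$. Taking floors componentwise, split $a_j+b_j$ as $\gamma_j+\gamma_j'$, with
\[\gamma_j=\lfloor(a_j+2b_j)/3\rfloor .\]
Then $\gamma_j+\Sigma$ and $\gamma_j'+\Sigma$ lie in $\N^n$. Hence $\varphi_j(p)=\lambda_c(x^{a_j+b_j+p})$ is defined on $\Sigma+\Sigma$. Block $j$ is a submatrix of $(\varphi_j(p+p'))_{p\in\PP,\,p'\in\PP'}$.

\smallskip\noindent\emph{Ranks.}
For $p,p'\in\Sigma$, write $x^{\gamma_j+p}\rem\G=\sum_{\beta\in\T}c_{p,\beta}x^\beta$, so that
\[\varphi_j(p+p')=\sum_{\beta\in\T}c_{p,\beta}\,\lambda_c(x^{\beta+\gamma_j'+p'}).\]
A nonzero term requires $\wt(\beta)\le\wt(\gamma_j+p)$. By~\eqref{eq:vanish}, it also requires $\wt(\beta+\gamma_j'+p')\ge\wt(c)$. Since $0<\wt(a_j+b_j)-\wt(c)<2m$, these two conditions imply
\begin{equation}\label{eq:slab}
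|\wt(\beta)-\wt(\gamma_j)|\le(2\kappa C+2)m .
\end{equation}
So the rank of $(\varphi_j(p+p'))_{p,p'\in\Sigma}$ is at most the number $\rho_j\le\delta$ of elements $\beta\in\T$ that satisfy~\eqref{eq:slab}.

The splitting was chosen so that $\wt(\gamma_j)$ moves with $j$. Writing $a_j+2b_j=3\gamma_j+\tau_j$, with $\tau_j\in\{0,1,2\}^n$, we have
\[m<3\wt(\gamma_j)+\wt(\tau_j)-\wt(c)-2jm<4m .\]
For a given $\beta$ and a given value of $\tau_j$, condition~\eqref{eq:slab} thus holds for $O(C)$ indices $j$. Hence $\sum_j\rho_j=O(C\delta)$.

By Proposition~\ref{prop:hankel} and~\eqref{eq:sumP}, the restricted blocks have total cost $O(Z^\eps(Z+C\delta))=O(\delta^{1+2\eps})$.
\end{proof}

\subsection{The main algorithm}

Write $\lambda_c=\ell_c\circ\ev$ for each corner $c$.

\begin{quote}
\textbf{Algorithm} \textsc{Recover}$(b)$\\
\emph{Input:} $b=\ev(h)$, for some $h\in\K[x]$.\qquad\emph{Output:} $h\rem\G$.
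\begin{enumerate}
\item For each corner $c$, compute the linear form $\ell_c(b\,\cdot)$ on $B$.
\item For each corner $c$, apply to this form the transpose of $\ev:\K[x]_\T\to B$. This gives $\lambda_c(x^ah)$ for all $a\in\T$.
\item Extract the vector $y$ of~\eqref{eq:y}, and return $V^{-1}y$.
\end{enumerate}
\end{quote}

By Lemma~\ref{lem:eval} and Proposition~\ref{prop:V}, this takes $O(r\delta^{1+\eps})$ operations. We obtain $ab\rem\G$ as \textsc{Recover}$(\ev(a)\ev(b))$, and $f\rem\G$ as \textsc{Recover}$(\ev(f))$. Lemma~\ref{lem:eval} bounds the cost of the evaluations, and a product in $B$ takes $\softO(\delta)$ operations. This proves both bounds of Theorem~\ref{thm:main}.

\paragraph{The precomputation}
Suppose that $\K$ is finite or has characteristic zero. Radicals and local decompositions of finite commutative algebras can then be found by linear algebra and factorization, with polynomially many operations~\cite{FR}.

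Consider first Proposition~\ref{prop:model}. The $f_i$ and $\zeta$ are chosen at random, and rank computations check the required colength bounds. Since $Q/w^NQ$ is local of dimension $Ne$, it is a quotient of $\L[x,w]/\langle x,w\rangle^{Ne}$. It is therefore found by linear algebra of polynomial size.

To obtain $\tilde Q$, we start from $Q$ and repeatedly replace the current ring by the multiplier ring of its Jacobson radical. This is Zassenhaus' method~\cite[\S6.1]{Coh}, and it stops exactly at $\tilde Q$. Because $\tilde Q\subset J^{-1}Q\subset w^{-\nu}Q$, there are at most $\nu$ steps, and each is linear algebra at precision $N=O(\nu+1)$. A random generator then puts $B$ in the form $\K[t]/\langle P\rangle$, and factoring $P$ gives the form~\eqref{eq:B}. Splitting $\tilde Q/w^N\tilde Q$ into local factors also gives the images of $x$ in the rings $\L_i[[t]]$, to any polynomial precision.

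Suitable weights are found by exhaustive search, and the progressions by lattice reduction. The values $\lambda_c(x^\gamma)$ come from the multiplication matrices~\cite{FGLM}. The ideals in Proposition~\ref{prop:hankel}, the forms $\ell$ and $\ell_c$, and the interpolants in Lemma~\ref{lem:points} come from linear systems. The regularity in that lemma is checked by rank computations. There are polynomially many of these objects, each of polynomial size, since all numbers of variables are bounded. This completes the proof of Theorem~\ref{thm:main}.

\section{Newton iteration}\label{sec:newton}

We now prove Theorem~\ref{thm:lift}. We apply Newton iteration to the branches of the curve~\eqref{eq:Phi}. The branches determine a linear system for $\G$, which we solve using Section~\ref{sec:red} modulo $p$ only.

\subsection{Good primes}

Define $\Phi$ and $J$ by~\eqref{eq:Phi}, from the input polynomials. The completion of $\Q[x,w]/\langle\Phi\rangle$ along $\langle I,w\rangle$ is free of rank $\delta$ over $\Q[[w]]$. Let $\Delta\in\Q[[w]]$ be the norm of $J$ in this algebra. Applying Lemma~\ref{lem:disc} at each point of $V(I)$, after translation, shows that $\nu=\ord\Delta\le n\delta$ for $\zeta$ outside a hypersurface of degree at most $n\delta$. Fix such a $\zeta$.

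\begin{definition}
A prime $p$ is \emph{good} if:
\begin{itemize}
\item $\G$ is $p$-integral, and $\G\bmod p$ generates an intersection of isolated primary components of $\langle f_1,\dots,f_n\rangle\bmod p$;
\item the coefficient of $w^\nu$ in $\Delta$ is a $p$-adic unit;
\item $p$ exceeds $\delta$ and the number of interpolation nodes used below, which is polynomial in $d$ and $\delta$.
\end{itemize}
\end{definition}

The first condition is the one used in~\cite{SS}. It holds for almost all $p$. Indeed, there is a $g\equiv1\bmod I$ with $gI\subset\langle f_1,\dots,f_n\rangle\subset I$, and these relations reduce modulo almost all primes. So all but finitely many primes are good. Fix a good prime $p$.

Let $Q$ now be the completion of $\Z_p[x,w]/\langle\Phi\rangle$ along $\langle p,w,\G\rangle$. Then $Q/\langle p,w\rangle=\F_p[x]/\langle\G\rangle$. Locally, $(\Phi,p,w)$ is a system of parameters of a regular ring, so $Q$ is free of rank $\delta$ over $\Z_p[[w]]$. Comparing ranks gives $Q/wQ=\Z_p[x]/\langle\G\rangle$.

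For every $N$, the algebra $(Q/w^NQ)\otimes\Q_p$ is the part of $\Q_p[x,w]/\langle\Phi,w^N\rangle$ supported on $V(I)$. Hence the norm of $J$ in $Q$ is again $\Delta$, which is $w^\nu$ times a unit of $\Z_p[[w]]$. In particular, $Q[1/w]$ is \'etale over $\Z_p[[w]][1/w]$.

After an unramified extension of $\Z_p$, (F3) applies to each local factor of $Q$. So $h\mapsto\Tr(h/J)$ maps $Q$ to $\Z_p[[w]]$ and defines a perfect pairing. Let $\res:\Z_p[x]/\langle\G\rangle\to\Z_p$ be its reduction modulo $w$. Then
\[H=(\res(x^{\alpha+\beta}))_{\alpha,\beta\in\T}\]
is invertible over $\Z_p$. An element $x^\gamma-\sum_{\beta\in\T}g_\beta x^\beta$ of $\G$ is determined by the system
\begin{equation}\label{eq:H}
H\,(g_\beta)_{\beta\in\T}=(\res(x^{\alpha+\gamma}))_{\alpha\in\T}.
\end{equation}

\subsection{Lifting the branches}

The normalization of $Q/pQ$ is a product of power series rings, with ramification indices $e_i\le\delta<p$. We can thus write it as $\prod_i(R_i/pR_i)[[t]]$, with $w=u_it^{e_i}$ in the $i$th factor. Here $R_i=\Z_p[z]/\langle\pi_i\rangle$ is unramified and $u_i\in R_i^\times$. The precomputation finds this description modulo $p$, and we lift $\pi_i$ and $u_i$ with coefficients in $\{0,\dots,p-1\}$.

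\begin{lemma}\label{lem:branch}
The normalization map lifts to a $\Z_p[[w]]$-algebra homomorphism $Q\to\prod_iR_i[[t]]$, which becomes an isomorphism after inverting $w$. The image of $J$ in the $i$th factor is $t^{\nu_i}$ times a unit, and $\sum\nu_i\deg\pi_i=\nu$.
\end{lemma}
\begin{proof}
Both $Q[1/w]$ and $\prod R_i[[t]][1/t]$ are finite \'etale of degree $\delta$ over $\Z_p[[w]][1/w]$. They are tame along $w=0$, where the residue field is $\Q_p$. Their ramification indices divide $N=\delta!$, which is prime to $p$. By Abhyankar's lemma~\cite[XIII, \S5]{SGA}, after adjoining $w^{1/N}$ they extend to finite \'etale algebras over $\Z_p[[w^{1/N}]]$. Both are therefore split by $R'[[w^{1/N}]][1/w]$, for some finite unramified $R'/\Z_p$ containing the $N$th roots of unity.

This splitting extension is Galois, and its reduction modulo $p$ is a field extension of $\F_p((w))$ with the same group. By Galois theory, the given isomorphism between the reductions of our two algebras lifts. The lift maps $Q$ into $\prod R_i[[t]]$, because the rings $R_i[[t]]$ are normal.

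Finally, $J$ divides $w^\nu$, and $t$ is prime in $R_i[[t]]$. This gives the form of $J$. Taking norms modulo $p$ gives the last equality.
\end{proof}

Let $v_i\in R_i[[t]]^n$ be the image of $x$. The trace of $t^k$ over $R_i[[w]][1/w]$ is $e_it^k$ if $e_i$ divides $k$, and zero otherwise. Writing $[t^0]$ for the constant coefficient, we obtain
\begin{equation}\label{eq:res}
\res(h)=\sum_ie_i\Tr_{R_i/\Z_p}\Big([t^0]\,\frac{h(v_i)}{J(v_i)}\Big).
\end{equation}
This only involves $h(v_i)$ modulo $t^{\nu_i+1}$ and $J(v_i)$ modulo $t^{2\nu_i+1}$. We keep $v_i$ to precision $m_i=3\nu_i+1$, and we note that $\sum m_i\deg\pi_i=O(\delta)$.

\begin{lemma}\label{lem:newton}
From $v_i\bmod\langle p^k,t^{m_i}\rangle$, two Newton steps give $v_i\bmod\langle p^{2k},t^{m_i}\rangle$. They can be carried out modulo $\langle p^{2k},t^{4\nu_i+2}\rangle$.
\end{lemma}
\begin{proof}
Let $v'$ be an approximation of $v_i$ modulo $\mathfrak b=\langle p^{k'},t^m\rangle$, with $k'\ge1$ and $m>\nu_i$. Let $J'$ be $J(v')$ with its terms of degree less than $\nu_i$ in $t$ removed. By Lemma~\ref{lem:branch}, $J'\equiv J(v')\bmod\mathfrak b$, and $J'$ is $t^{\nu_i}$ times a unit. Taylor's formula gives
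\[J'\cdot(v_i-v')\equiv-\operatorname{adj}\Big(\frac{\partial\Phi}{\partial x}(v')\Big)\,\Phi(v')\pmod{\mathfrak b^2}.\]
With $\mathfrak b=\langle p^k,t^{3\nu_i+1}\rangle$, this determines $v_i$ modulo $\langle p^{2k},t^{2\nu_i+1}\rangle$. Taking the latter ideal as $\mathfrak b$, it then determines $v_i$ modulo $\langle p^{2k},t^{3\nu_i+2}\rangle$.
\end{proof}

\subsection{Recovering the basis}

Over $\Z/p^k\Z$, we need evaluation without precomputation. For this we use the algorithms of Kedlaya and Umans~\cite[Corollary~4.5 and Theorem~7.6]{KU}. For fixed $M$ and $\eps$, they evaluate an $M$-variate polynomial of partial degrees less than $q$ at $\rho$ points, or apply the transposed map, in $O((q^M+\rho)^{1+\eps}(k\log p)^{1+\eps})$ bit operations.

We substitute these algorithms for Lemma~\ref{lem:points} in the proof of Lemma~\ref{lem:eval}. The other constants in that proof come from repeated squaring and univariate evaluation, and the nodes have invertible differences since $p$ is good. Thus, for truncations of $\prod R_i[[t]]$ of rank $O(\delta)$, evaluation on an initial segment $\U$ and its transpose take
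\[O\big((|\U|+\delta)^{1+\eps}(k\log p)^{1+\eps}\big)\]
bit operations modulo $p^k$.

This has two consequences. First, evaluating the $f_i$ and their derivatives in this way, Lemma~\ref{lem:newton} lifts all branches to precision $p^K$ in $O((d^n+\delta)^{1+\eps}(K\log p)^{1+\eps})$ bit operations. Second, by~\eqref{eq:res}, the matrix $H$ factors as in the proof of Corollary~\ref{cor:moment}. Its middle factor consists of divisions by the units $J(v_i)/t^{\nu_i}$, scalings, and the Hankel matrices of the Newton sums of the $\pi_i$, so it has softly linear cost. Hence a product by $H$ modulo $p^k$ takes $O(\delta^{1+\eps}(k\log p)^{1+\eps})$ bit operations. The same bound holds for a right-hand side of~\eqref{eq:H}.

\begin{lemma}\label{lem:Hinv}
Over $\F_p$, the matrix $H^{-1}$ has cost $O(r\delta^{1+\eps})$, after a polynomial precomputation.
\end{lemma}
\begin{proof}
Apply Section~\ref{sec:red} to $\G\bmod p$. Since the pairing is perfect, linear algebra gives $b_c\in\F_p[x]_\T$ with $\lambda_c=\res(b_c\,\cdot)$. Let $W$ be the matrix whose column $\alpha\in\T_c$ holds the coefficients of $b_cx^{c-\alpha}\rem\G$. Then $W^{\mathrm t}H=V$, so $H^{-1}=V^{-1}W^{\mathrm t}$.

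Applying $W$ takes $r$ evaluations, $r$ products in the model and one call to \textsc{Recover}. Its cost is thus $O(r\delta^{1+\eps})$. We conclude by transposition and Proposition~\ref{prop:V}.
\end{proof}

We solve~\eqref{eq:H} by the usual divide-and-conquer form of Dixon's method~\cite{Dix}.

\begin{quote}
\textbf{Algorithm} \textsc{Solve}$(y,k)$\\
\emph{Input:} a vector $y$ modulo $p^k$, with $k$ a power of two.\qquad\emph{Output:} $H^{-1}y\bmod p^k$.
\begin{enumerate}
\item If $k=1$, use Lemma~\ref{lem:Hinv} and return the result.
\item Set $g=\textsc{Solve}(y,k/2)$.
\item Set $g'=\textsc{Solve}((y-Hg)/p^{k/2},k/2)$, and return $g+p^{k/2}g'$.
\end{enumerate}
\end{quote}

A call at precision $K$ uses Lemma~\ref{lem:Hinv} $K$ times. It also makes $K/k$ products by $H$ modulo $p^k$, for each $k=2,4,\dots,K$. Its cost is therefore $O(r\delta^{1+\eps}(K\log p)^{1+\eps})$. We make one call for each of the $s$ elements of $\G$. Adding the cost of lifting the branches proves Theorem~\ref{thm:lift}.

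\section{Conclusion}

Several questions remain. The worst-case exponent of multiplication with precomputation lies between $2-2/n$ and $2-1/n$, and we do not know its value. Nor do we know whether $r$ can be replaced by $s$ in Theorem~\ref{thm:main} when $n\ge4$. Making the precomputation itself almost linear would in particular give almost linear modular composition, by Example~\ref{ex:hook}. Finally, our lifting uses the duality of complete intersections. Reaching the same cost for overdetermined systems, and bounding the number of bad primes, are left open.

\begin{thebibliography}{99}\small
\bibitem{A} E. Arnold. Modular algorithms for computing Gr\"obner bases. \emph{J. Symbolic Comput.} 35, 2003.
\bibitem{BCS} P. B\"urgisser, M. Clausen, M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{Can} J. Canny. Generalised characteristic polynomials. \emph{J. Symbolic Comput.} 9, 1990.
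\bibitem{Coh} H. Cohen. \emph{A Course in Computational Algebraic Number Theory}. Springer, 1993.
\bibitem{Dix} J. Dixon. Exact solution of linear equations using $p$-adic expansions. \emph{Numer. Math.} 40, 1982.
\bibitem{FGLM} J.-C. Faug\`ere, P. Gianni, D. Lazard, T. Mora. Efficient computation of zero-dimensional Gr\"obner bases by change of ordering. \emph{J. Symbolic Comput.} 16, 1993.
\bibitem{FR} K. Friedl, L. R\'onyai. Polynomial time solutions of some problems in computational algebra. \emph{STOC}, 1985.
\bibitem{GG} J. von zur Gathen, J. Gerhard. \emph{Modern Computer Algebra}, 3rd ed. Cambridge, 2013.
\bibitem{GLS} M. Giusti, G. Lecerf, B. Salvy. A Gr\"obner free alternative for polynomial system solving. \emph{J. Complexity} 17, 2001.
\bibitem{SGA} A. Grothendieck. \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}. Springer, 1971.
\bibitem{HMS} J. Hauenstein, B. Mourrain, A. Szanto. On deflation and multiplicity structure. \emph{J. Symbolic Comput.} 83, 2017.
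\bibitem{H} J. van der Hoeven. On the complexity of multivariate polynomial division. \emph{Applications of Computer Algebra 2015}, Springer, 2017.
\bibitem{HLa} J. van der Hoeven, R. Larrieu. Fast reduction of bivariate polynomials with respect to sufficiently regular Gr\"obner bases. \emph{ISSAC}, 2018.
\bibitem{HL21} J. van der Hoeven, G. Lecerf. Fast amortized multi-point evaluation. \emph{J. Complexity} 67, 2021.
\bibitem{HL23} J. van der Hoeven, G. Lecerf. Amortized multi-point evaluation of multivariate polynomials. \emph{J. Complexity} 74, 2023.
\bibitem{KU} K. Kedlaya, C. Umans. Fast polynomial factorization and modular composition. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{LMS} R. Lebreton, E. Mehrabi, \'E. Schost. On the complexity of solving bivariate systems: the case of non-singular solutions. \emph{ISSAC}, 2013.
\bibitem{Lech} C. Lech. Note on multiplicities of ideals. \emph{Ark. Mat.} 4, 1960.
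\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, L. Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.} 261, 1982.
\bibitem{LMMS} X. Li, M. Moreno Maza, \'E. Schost. Fast arithmetic for triangular sets: from theory to practice. \emph{J. Symbolic Comput.} 44, 2009.
\bibitem{Mat} H. Matsumura. \emph{Commutative Ring Theory}. Cambridge, 1986.
\bibitem{MR} B. Mazur, L. Roberts. Local Euler characteristics (Appendix). \emph{Invent. Math.} 9, 1970.
\bibitem{MS} E. Miller, B. Sturmfels. \emph{Combinatorial Commutative Algebra}. Springer, 2005.
\bibitem{MP} B. Mourrain, V. Pan. Multivariate polynomials, duality, and structured matrices. \emph{J. Complexity} 16, 2000.
\bibitem{NRS} V. Neiger, J. Rosenkilde, G. Solomatov. Generic bivariate multi-point evaluation, interpolation and modular composition with precomputation. \emph{ISSAC}, 2020.
\bibitem{SchSt} G. Scheja, U. Storch. \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten. \emph{J. Reine Angew. Math.} 278/279, 1975.
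\bibitem{Sch} \'E. Schost. Multivariate power series multiplication. \emph{ISSAC}, 2005.
\bibitem{SS} \'E. Schost, C. St-Pierre. Newton iteration for lexicographic Gr\"obner bases in two variables. arXiv:2302.03766.
\bibitem{SS2} \'E. Schost, C. St-Pierre. $p$-adic algorithm for bivariate Gr\"obner bases. \emph{ISSAC}, 2023; arXiv:2312.14116.
\bibitem{TV} T. Tao, V. Vu. \emph{Additive Combinatorics}. Cambridge, 2006.
\bibitem{W} F. Winkler. A $p$-adic approach to the computation of Gr\"obner bases. \emph{J. Symbolic Comput.} 6, 1988.
\end{thebibliography}
\end{document}
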